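\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\d}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\winter}{\wedge\dots\wedge}
\newcommand{\jj}{\mathrm{J}}
\newcommand{\tJ}{\mathrm{J}^+}
\newcommand{\ddc}{\mathrm{dd^c}}
\newcommand{\HBC}{\mathrm{H}_{\mathrm{BC}}}
\DeclareMathOperator{\en}{E}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Ent}{Ent}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}
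\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\title[Measures of finite energy]{Measures of finite energy in synthetic pluripotential theory: a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three main theorems of Boucksom and Jonsson on measures of finite energy, in their original generality. The complete quasi-metric on the space of such measures is obtained from a one-line principle that extends inequalities from Monge--Amp\`ere measures to all measures. The twisted energy, its H\"older estimates and the openness of coercivity are then read off from a single Taylor expansion, which also slightly improves the H\"older exponent.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Measures of finite energy were introduced on compact K\"ahler manifolds in~\cite{BBGZ}, and their strong topology in~\cite{BBEGZ}. Their counterparts over a trivially valued field were studied in~\cite{BJ22}, and applied to K-stability in~\cite{BJ23}. In~\cite{BJ}, Boucksom and Jonsson isolated a list of axioms covering both situations, and derived three main theorems from it. The aim of this note is to give simpler proofs of these theorems, starting from the axioms.

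\subsection*{The setting}
The input of~\cite{BJ} consists of a compact Hausdorff space $X$, an integer $n\ge1$, and:
\begin{itemize}
\item a dense linear subspace $\cD\subset\mathrm{C}^0(X)$ with $1\in\cD$;
\item a partially ordered real vector space $\cZ$, whose cone $\cZ_+=\{\theta\ge0\}$ is closed and generating, and a linear map $\ddc\colon\cD\to\cZ$ with $\ddc1=0$;
\item a nonzero symmetric multilinear product $\theta_1\winter\theta_n$ on $\cZ^n$, whose values are signed Radon measures on $X$, and are positive on $\cZ_+^n$.
\end{itemize}
One requires $\int u\,\ddc v\wedge\theta_1\winter\theta_{n-1}$ to be symmetric in $u,v\in\cD$, and to be nonpositive when $u=v$ and all $\theta_i\ge0$. In $\cZ$ and in $\HBC(X):=\cZ/\ddc\cD$, topological notions are tested on finite dimensional subspaces. Write $\Pos(X)$ for the interior of the image of $\cZ_+$ in $\HBC(X)$. We call $\om\in\cZ$ a \emph{polarization} if $\om\ge0$ and $[\om]\in\Pos(X)$.

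\subsection*{The space of measures of finite energy}
Let $\om$ be a polarization, and $\cM$ the weakly compact set of Radon probability measures on $X$. Put $\om_\f:=\om+\ddc\f$, $\cD_\om:=\{\f\in\cD\mid\om_\f\ge0\}$, $V_\om:=\int\om^n$, and
$$
\MA_\om(\f):=V_\om^{-1}\om_\f^n,\qquad\mu_\om:=\MA_\om(0),\qquad\en_\om(\f):=\frac1{(n+1)V_\om}\sum_{j=0}^n\int\f\,\om_\f^j\wedge\om^{n-j}.
$$
The \emph{Dirichlet functional} of $\f,\p\in\cD_\om$ and the \emph{energy} of $\mu\in\cM$ are
\begin{align*}
\jj_\om(\f,\p)&:=\en_\om(\f)-\en_\om(\p)+\int(\p-\f)\MA_\om(\f),\\
\jj_\om(\mu)&:=\sup_{\f\in\cD_\om}\Big\{\en_\om(\f)-\int\f\,\mu\Big\}\in[0,+\infty].
\end{align*}
The set $\cM^1_\om:=\{\mu\in\cM\mid\jj_\om(\mu)<\infty\}$ carries the \emph{strong topology}, in which $\mu_i\to\mu$ means that $\mu_i\to\mu$ weakly and $\jj_\om(\mu_i)\to\jj_\om(\mu)$.

We say that $\om$ has the \emph{weak orthogonality property} if
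\begin{equation}\label{equ:O}
\inf\Big\{\int(f-\f)\MA_\om(\f)\ \Big|\ \f\in\cD_\om,\ \f\le f\Big\}=0\quad\text{for all }f\in\cD.\tag{O}
\end{equation}
This is implied by the orthogonality property of~\cite{BJ}, which asks that the functions $\f<f$ in $\cD_\om$ form a directed set along which the integral tends to $0$.

\begin{thmA}
If $\om$ satisfies~\eqref{equ:O}, then:
\begin{itemize}
\item[(i)] $\MA_\om(\cD_\om)$ is a strongly dense subset of $\cM^1_\om$;
\item[(ii)] there is exactly one continuous function $\d_\om$ on $\cM^1_\om\times\cM^1_\om$ with
$$
\d_\om(\MA_\om(\f),\MA_\om(\p))=\jj_\om(\f,\p)\quad\text{for }\f,\p\in\cD_\om;
$$
it is a quasi-metric, and its topology is the strong topology;
\item[(iii)] $\cM^1_\om$ is complete for $\d_\om$.
\end{itemize}
\end{thmA}

Here a \emph{quasi-metric} is a nonnegative function that vanishes exactly on the diagonal, and satisfies symmetry and the triangle inequality up to a multiplicative constant.

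The proof in~\cite{BJ}, modeled on~\cite{BJ22}, extends $\en_\om$ to continuous functions by means of envelopes, and converts orthogonality into a uniform differentiability property of this extension. We need neither step. Instead, we observe that~\eqref{equ:O} transfers any affine lower bound for $\jj_\om$ from Monge--Amp\`ere measures to all of $\cM$ (Lemma~\ref{lem:transfer}).

The estimates on test functions also become shorter. In~\cite{BBEGZ,BJ22,BJ,Wu}, the quasi-triangle inequality is the outcome of an iteration of the Cauchy--Schwarz inequality. In fact, it is a special case of an elementary midpoint inequality, which appears in~\cite[\S2.1]{BJ} for another purpose. We still use the iteration, an idea due to B\l ocki~\cite{Blo}, but only once, and it takes a few lines when the quasi-triangle inequality is known beforehand.

\subsection*{Twisted energy and coercivity}
The \emph{submean value property} is the finiteness of
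$$
T_\om:=\sup_{\f\in\cD_\om}\Big\{\sup\f-\int\f\,\mu_\om\Big\}.
$$
Set $\tJ_\om:=\jj_\om+T_\om$ and $\|\theta\|_\om:=\inf\{C\ge0\mid\pm\theta\le C\om\}$, and call $\theta\in\cZ$ \emph{$\om$-bounded} if $\|\theta\|_\om<\infty$. The formulas for $\en_\om$ and $\jj_\om(\mu)$ will also be used when $[\om]\in\Pos(X)$ but $\om\notin\cZ_+$.

\begin{thmB}
Suppose that all polarizations satisfy~\eqref{equ:O}, and that one of them has the submean value property. Then all of them have it, and:
\begin{itemize}
\item[(i)] all polarizations define the same topological space $\cM^1=\cM^1_\om$;
\item[(ii)] for each $\theta\in\cZ$, the \emph{twisted energy}
$\jj_\om^\theta(\mu):=\frac{d}{dt}\big|_{t=0}\jj_{\om+t\theta}(\mu)$
exists, is continuous in $\mu\in\cM^1$, and is linear in $\theta$;
\item[(iii)] if $e^{-\e}\om\le\om'\le e^\e\om$ with $0<\e\le1$, and $\theta,\theta'$ are $\om$-bounded, then
$$
|\jj_{\om'}-\jj_\om|\le C\e\,\tJ_\om,\qquad
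|\jj_{\om'}^{\theta'}-\jj_\om^\theta|\le C\left(\e^\b\|\theta\|_\om+\|\theta'-\theta\|_\om\right)\tJ_\om
$$
on $\cM^1$, where $\b:=1/(2^n-1)$ and $C=C(n)$.
\end{itemize}
\end{thmB}

In the K\"ahler case, the equality of the underlying sets in (i) is due to Di Nezza~\cite{DN}. In~\cite{BJ}, (iii) is obtained with exponent $2^{-n}$. The argument there first estimates a multilinear energy pairing and the energy of mixed Monge--Amp\`ere measures. It then constructs $\jj_\om^\theta$, proves its H\"older continuity in $\mu$ and in $\om$, and finally identifies it as a derivative. We replace this chain with one two-sided Taylor expansion of $t\mapsto\jj_{\om+t\theta}(\mu)$ at a Monge--Amp\`ere measure (Theorem~\ref{thm:taylor}).

\begin{thmC}
Under the hypotheses of Theorem~B, let $F\colon\cM^1\to\R\cup\{+\infty\}$ be arbitrary. Then
$$
\sigma_\om^\theta(F):=\sup\{\sigma\in\R\mid F+\jj_\om^\theta-\sigma\jj_\om\text{ is bounded below}\}\in[-\infty,+\infty]
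$$
is determined by $([\om],[\theta])\in\Pos(X)\times\HBC(X)$, and depends continuously on it.

In particular, on a connected compact K\"ahler manifold or a smooth irreducible projective Berkovich space, the coercivity threshold $\sigma(X,\om)$ of the free energy is continuous on $\Pos(X)$.
\end{thmC}

Results from the literature are used only in~\S\ref{sec:geom}, to check that these two classes of examples satisfy the hypotheses. For Berkovich spaces we rely on the same outside results as~\cite{BJ}, and claim no simplification of that verification.

\subsection*{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:test} contains the estimates on test functions.
\item Section~\ref{sec:mes} transfers them to measures, and proves Theorem~A.
\item Section~\ref{sec:pol} lets the polarization vary, and proves Theorem~B.
\item Section~\ref{sec:coer} deduces Theorem~C.
\end{itemize}

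\section{Estimates for test functions}\label{sec:test}
This section uses nothing beyond the axioms. Throughout, $x\lesssim y$ stands for $x\le Cy$ with $C=C(n)>0$, and $x\approx y$ for $x\lesssim y\lesssim x$. The constants in $O(\cdot)$ also depend on $n$ alone. We set $\a:=2^{-n}$, so that $1+\b=1/(1-\a)$.

In Sections~\ref{sec:test} and~\ref{sec:mes} a polarization $\om$ is fixed, and we omit it from $V$, $\en$, $\MA$, $\jj$ and $\d$.

\subsection{Positive classes}
Since $\ddc1=0$, the symmetry axiom shows that $\int\theta_1\winter\theta_n$ is determined by the classes $[\theta_i]$.

\begin{lem}\label{lem:pos}
The following properties hold.
\begin{itemize}
\item[(i)] Given finitely many $\theta_i\in\cZ$, there is $\tau\in\cD_\om$ such that all $\theta_i$ are $\om_\tau$-bounded.
\item[(ii)] We have $V>0$, and $\cD_\om$ spans $\cD$.
\item[(iii)] Any $c_1,c_2\in\Pos(X)$ have representatives $\om_1,\om_2\ge0$ with $A^{-1}\om_1\le\om_2\le A\om_1$ for some $A\ge1$.
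\end{itemize}
\end{lem}
\begin{proof}
Choose $\eta\ge0$ with $\pm\theta_i\le\eta$ for all $i$. For small $\e>0$ the class $[\om-\e\eta]$ has a representative $\om_\tau-\e\eta\ge0$, whence (i). Applied to forms $\theta_1,\dots,\theta_n\ge0$ with nonzero product, (i) gives $V=\int\om_\tau^n>0$. Applied to $\ddc f$, it gives $\tau,\tau+\e f\in\cD_\om$ for small $\e$. This proves (ii). For (iii), let $\eta_1,\eta_2\ge0$ represent $c_1-\e c_2$ and $c_2-\e c_1$, and take $\om_1:=(\eta_1+\e\eta_2)/(1-\e^2)$ and $\om_2:=(\eta_2+\e\eta_1)/(1-\e^2)$.
\end{proof}

\subsection{The quasi-triangle inequality}
For a formal product $\Theta=\theta_1\winter\theta_{n-1}$ with $\theta_i\ge0$, set
$$
\langle u,v\rangle_\Theta:=-V^{-1}\int u\,\ddc v\wedge\Theta,\qquad|u|_\Theta:=\langle u,u\rangle_\Theta^{1/2}.
$$
This is a semipositive symmetric bilinear form on $\cD$, and $|u|_\Theta$ is nondecreasing in each $\theta_i$. Differentiating the formula for $\en$ and using symmetry, we get a telescoping sum, which gives
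\begin{equation}\label{equ:der}
\frac{d}{dt}\en(\f+tu)=V^{-1}\int u\,\om_{\f+tu}^n\qquad(\f,u\in\cD).
\end{equation}

\begin{lem}\label{lem:mid}
The functional $\en$ is concave on $\cD_\om$, and all $\f,\p\in\cD_\om$ satisfy
$$
\jj(\f,\p)\approx2\en\left(\tfrac{\f+\p}2\right)-\en(\f)-\en(\p)\approx\sum_{j=0}^{n-1}|\f-\p|^2_{\om_\p^j\wedge\om_\f^{n-1-j}}.
$$
In particular, $\jj(\f,\p)\approx\jj(\p,\f)\ge0$.
\end{lem}
\begin{proof}
By~\eqref{equ:der},
$$
q(t):=-\frac{d^2}{dt^2}\en((1-t)\f+t\p)=n\sum_{j=0}^{n-1}\binom{n-1}{j}t^j(1-t)^{n-1-j}\,|\f-\p|^2_{\om_\p^j\wedge\om_\f^{n-1-j}}.
$$
Each term is nonnegative on $[0,1]$. By Taylor's formula, the first two quantities in the statement are $\int_0^1(1-t)q(t)\,dt$ and $\int_0^1\min\{t,1-t\}q(t)\,dt$.
\end{proof}

For $\mu\in\cM$ and $\p\in\cD_\om$, set
$$
\jj(\mu,\p):=\jj(\mu)+\int\p\,\mu-\en(\p)\in[0,+\infty].
$$
As a function of $\mu$, this is weakly lsc on $\cM$ and strongly continuous on $\cM^1_\om$, and $\jj(\mu,0)=\jj(\mu)$. Since $\jj(\f,\cdot)\ge0$, the supremum defining $\jj(\MA(\f))$ is attained at $\f$. Thus
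\begin{equation}\label{equ:JMA}
\jj(\MA(\f))=\en(\f)-\int\f\,\MA(\f),\qquad\jj(\MA(\f),\p)=\jj(\f,\p).
\end{equation}
The definitions also give the three-point identity
\begin{equation}\label{equ:three}
\jj(\mu,\p)=\jj(\mu,\f)+\jj(\f,\p)+\int(\p-\f)(\mu-\MA(\f)).
\end{equation}

\begin{cor}\label{cor:tri}
For $\f,\p,\tau\in\cD_\om$ and $\mu\in\cM$ we have
\begin{align}
\jj(\f,\p)&\lesssim\jj(\mu,\f)+\jj(\mu,\p),\label{equ:trimu}\\
\jj(\f,\p)&\lesssim\jj(\f,\tau)+\jj(\tau,\p).\label{equ:tri}
\end{align}
\end{cor}
\begin{proof}
With $m:=\frac12(\f+\p)$, the right-hand side of~\eqref{equ:trimu} equals $2\jj(\mu,m)+2\en(m)-\en(\f)-\en(\p)$, so Lemma~\ref{lem:mid} applies. For~\eqref{equ:tri}, take $\mu=\MA(\tau)$.
\end{proof}

Write $\jj(\f):=\jj(0,\f)=\int\f\,\mu_\om-\en(\f)$. This is a convex function of $\f\in\cD_\om$, and $\jj(\f)\approx\jj(\MA(\f))$ by~\eqref{equ:JMA}. For $R>0$, the set
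$$
\cD_{\om,R}:=\{\f\in\cD_\om\mid\jj(\f)\le R\}
$$
is convex and contains $0$. By~\eqref{equ:tri}, any two of its elements satisfy $\jj(\f,\p)\lesssim R$.

\subsection{The H\"older estimate}

\begin{prop}\label{prop:hold}
For $\f,\p,\tau,\tau'\in\cD_{\om,R}$ we have
\begin{equation}\label{equ:hold}
\Big|\int(\f-\p)(\MA(\tau)-\MA(\tau'))\Big|\lesssim\jj(\f,\p)^\a\,\jj(\tau,\tau')^{1/2}R^{1/2-\a}.
\end{equation}
\end{prop}
\begin{proof}
Let $\Theta$ range over the products $\om_{\tau_1}\winter\om_{\tau_{n-1}}$ with $\tau_i\in\cD_{\om,R}$. Given $\rho_1,\rho_2\in\cD_{\om,R}$, the barycenter $m$ of $\rho_1,\rho_2,\tau_1,\dots,\tau_{n-1}$ lies in $\cD_{\om,R}$, and $\om_{\tau_i}\le(n+1)\om_m$. Hence Lemma~\ref{lem:mid} gives
\begin{equation}\label{equ:crude}
|\rho_1-\rho_2|_\Theta\lesssim|\rho_1-m|_{\om_m^{n-1}}+|\rho_2-m|_{\om_m^{n-1}}\lesssim R^{1/2}.
\end{equation}

Set $u:=\f-\p$, and let $b_j$ be the supremum of $|u|_\Theta^2$ over those $\Theta$ for which at most $j$ of the $\tau_i$ lie outside $\{\f,\p\}$. By Lemma~\ref{lem:mid}, $b_0\lesssim\jj(\f,\p)$. For $j\le n-2$, a product counted in $b_{j+1}$ can be written $\om_\rho\wedge\Theta'$, where $\om_\f\wedge\Theta'$ and $\om_\p\wedge\Theta'$ are counted in $b_j$. The identity
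$$
(\om_\f-\om_\p)\wedge\om_\rho=(\om_\rho-\om_\p)\wedge\om_\f-(\om_\rho-\om_\f)\wedge\om_\p
$$
shows that
$$
|u|^2_{\om_\rho\wedge\Theta'}=\langle u,\rho-\p\rangle_{\om_\f\wedge\Theta'}-\langle u,\rho-\f\rangle_{\om_\p\wedge\Theta'}.
$$
By Cauchy--Schwarz and~\eqref{equ:crude}, we get $b_{j+1}\lesssim(b_jR)^{1/2}$. After $n-1$ steps, this yields $|u|_\Theta\lesssim\jj(\f,\p)^\a R^{1/2-\a}$ for all $\Theta$.

Finally, the integral in~\eqref{equ:hold} is the sum of $\langle u,\tau'-\tau\rangle_\Theta$ over $\Theta=\om_\tau^j\wedge\om_{\tau'}^{n-1-j}$, $0\le j<n$. For these products $|\tau'-\tau|^2_\Theta\lesssim\jj(\tau,\tau')$, and Cauchy--Schwarz concludes the proof.
\end{proof}

\begin{cor}\label{cor:holdJ}
For $\f,\f',\p,\p'\in\cD_{\om,R}$ we have
\begin{equation}\label{equ:holdJ}
|\jj(\f,\p)-\jj(\f',\p')|\lesssim\left(\jj(\f,\f')+\jj(\p,\p')\right)^\a R^{1-\a}.
\end{equation}
\end{cor}
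\begin{proof}
For $\rho_1,\rho_2,\rho_3\in\cD_{\om,R}$, \eqref{equ:three} with $\mu=\MA(\rho_1)$ and~\eqref{equ:hold} give
$$
|\jj(\rho_1,\rho_3)-\jj(\rho_1,\rho_2)-\jj(\rho_2,\rho_3)|\lesssim\min\{\jj(\rho_1,\rho_2),\jj(\rho_2,\rho_3)\}^\a R^{1-\a}.
$$
Apply this to the triples $(\f,\f',\p)$ and $(\f',\p,\p')$.
\end{proof}

\section{Measures of finite energy}\label{sec:mes}
In this section we assume that $\om$ satisfies~\eqref{equ:O}, and prove Theorem~A.

\subsection{Maximizing sequences}
As in~\cite{BBGZ,BJ22}, a sequence $(\p_i)$ in $\cD_\om$ is \emph{maximizing} for $\mu\in\cM^1_\om$ if $\jj(\mu,\p_i)\to0$. Such sequences exist by definition of $\jj(\mu)$. By~\eqref{equ:trimu}, any two of them, $(\p_i)$ and $(\p'_i)$, satisfy
\begin{equation}\label{equ:cauchy}
\limsup_i\jj(\p_i)\lesssim\jj(\mu),\qquad\lim_{i,j\to\infty}\jj(\p_i,\p'_j)=0.
\end{equation}

\begin{thm}\label{thm:max}
If $(\p_i)$ is maximizing for $\mu\in\cM^1_\om$, then $\MA(\p_i)\to\mu$ strongly.
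\end{thm}

The next lemma is the only place where~\eqref{equ:O} enters.

\begin{lem}[Transfer principle]\label{lem:transfer}
Let $f\in\cD$. If $\jj(\mu)+\int f\,\mu\ge0$ holds for all $\mu\in\MA(\cD_\om)$, then it holds for all $\mu\in\cM$.
\end{lem}
\begin{proof}
For $\mu\in\cM$ and $\f\in\cD_\om$ with $\f\le f$, we have
$$
\jj(\mu)+\int f\,\mu\ge\en(\f)=\jj(\MA(\f))+\int\f\,\MA(\f)\ge-\int(f-\f)\MA(\f).
$$
By~\eqref{equ:O}, the supremum of the right-hand side is $0$.
\end{proof}

\begin{lem}\label{lem:young}
For $\f,\tau\in\cD_{\om,R}$, $s\in(0,1]$ and $\mu\in\cM$ we have
\begin{equation}\label{equ:young}
\Big|\int\f\,(\mu-\MA(\tau))\Big|\lesssim sR+s^{-1}\jj(\mu,\tau).
\end{equation}
\end{lem}
\begin{proof}
Suppose first that $\mu=\MA(\rho)$, and set $x:=\jj(\mu,\tau)=\jj(\rho,\tau)$. By~\eqref{equ:tri}, $\jj(\rho)\lesssim R+x$. Thus~\eqref{equ:hold} bounds the left-hand side by
$$
Cx^{1/2}(R+x)^{1/2}\le C(sR+s^{-1}x),
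$$
with $C=C(n)$. The two resulting inequalities $\pm\int\f\,(\mu-\MA(\tau))\le C(sR+s^{-1}\jj(\mu,\tau))$ read $\jj(\mu)+\int f\,\mu\ge0$, where $f=\tau\mp C^{-1}s\f+\mathrm{const}$ does not depend on $\mu$. By Lemma~\ref{lem:transfer}, they hold on all of $\cM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Take any $R$ so large that all $\p_i$ lie in $\cD_{\om,R}$. Use~\eqref{equ:young} with $\tau=\p_i$, letting $i\to\infty$ and then $s\to0$. We find that $\int\f\,(\mu-\MA(\p_i))\to0$ uniformly for $\f\in\cD_{\om,R}$. As $R$ is arbitrarily large and $\cD_\om$ spans $\cD$, this gives weak convergence. Taking $\f=\p_i$ gives
\[
\jj(\MA(\p_i))=\jj(\mu)-\jj(\mu,\p_i)+\int\p_i\,(\mu-\MA(\p_i))\to\jj(\mu).\qedhere
\]
\end{proof}

\subsection{The quasi-metric}
Given $\mu,\nu\in\cM^1_\om$ with maximizing sequences $(\f_i)$, $(\p_i)$, set
$$
\d(\mu,\nu):=\lim_i\jj(\f_i,\p_i).
$$
By~\eqref{equ:holdJ} and~\eqref{equ:cauchy}, the limit exists and does not depend on the sequences. The constant sequence $\p$ is maximizing for $\MA(\p)$, so~\eqref{equ:JMA} and Theorem~\ref{thm:max} give
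\begin{equation}\label{equ:dJ}
\d(\mu,\MA(\p))=\jj(\mu,\p),\quad\text{and in particular}\quad\d(\mu,\mu_\om)=\jj(\mu).
\end{equation}
The estimates of Section~\ref{sec:test} pass to the limit, by~\eqref{equ:cauchy} and Theorem~\ref{thm:max}. Thus
\begin{equation}\label{equ:dtri}
\d(\mu,\mu)=0,\qquad\d(\mu,\nu)\approx\d(\nu,\mu),\qquad\d(\mu,\nu)\lesssim\d(\mu,\la)+\d(\la,\nu)
\end{equation}
on $\cM^1_\om$. For measures of energy at most $R$ and $\f,\p\in\cD_{\om,R}$, we likewise get
\begin{align}
|\d(\mu,\nu)-\d(\mu',\nu')|&\lesssim\left(\d(\mu,\mu')+\d(\nu,\nu')\right)^\a R^{1-\a},\label{equ:holdd}\\
\Big|\int(\f-\p)(\mu-\nu)\Big|&\lesssim\jj(\f,\p)^\a\,\d(\mu,\nu)^{1/2}R^{1/2-\a}.\label{equ:holdmes}
\end{align}

\begin{proof}[Proof of Theorem~A]
Theorem~\ref{thm:max} gives (i), and hence the uniqueness in (ii). By~\eqref{equ:dJ} and~\eqref{equ:JMA}, $\d$ takes the required values on Monge--Amp\`ere measures. It separates points by~\eqref{equ:holdmes}, since $\cD_\om$ spans $\cD$. By~\eqref{equ:dtri}, it is therefore a quasi-metric.

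Let $(\mu_i)$ be a net with $\d(\mu_i,\mu)\to0$. Then $\jj(\mu_i)=\d(\mu_i,\mu_\om)$ is eventually bounded. Hence $\mu_i\to\mu$ weakly by~\eqref{equ:holdmes}, and $\jj(\mu_i)\to\jj(\mu)$ by~\eqref{equ:holdd}. For the converse, note that~\eqref{equ:dJ} and~\eqref{equ:dtri} give
\begin{equation}\label{equ:via}
\d(\mu_i,\mu)\lesssim\jj(\mu_i,\p)+\jj(\mu,\p)\quad\text{for all }\p\in\cD_\om.
\end{equation}
If $\mu_i\to\mu$ strongly, the right-hand side tends to $2\jj(\mu,\p)$, which can be made arbitrarily small. So $\d$ defines the strong topology, and it is continuous by~\eqref{equ:holdd}. This proves (ii).

Now let $(\mu_i)$ be a Cauchy net, and $\mu\in\cM$ a weak cluster point. Given $\e>0$, choose $k$ with $\d(\mu_i,\mu_k)\le\e$ for $i\ge k$, and $\p\in\cD_\om$ with $\jj(\mu_k,\p)\le\e$. Then $\jj(\mu_i,\p)\lesssim\e$ for $i\ge k$, so $\jj(\mu,\p)\lesssim\e$ by lower semicontinuity. Thus $\mu\in\cM^1_\om$, and~\eqref{equ:via} gives $\d(\mu_i,\mu)\lesssim\e$ for $i\ge k$. This proves (iii).
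\end{proof}

\section{Dependence on the polarization}\label{sec:pol}
We now work under the hypotheses of Theorem~B, and restore the subscripts. We first compare polarizations up to multiplicative constants, and then to first order.

\subsection{Comparison of polarizations}
Suppose $[\om]\in\Pos(X)$ and $\tau\in\cD$. Then $\cD_{\om_\tau}=\cD_\om-\tau$. Moreover $\en_{\om_\tau}(\f)=\en_\om(\f+\tau)-\en_\om(\tau)$, since both sides vanish at $\f=0$ and have the same derivative~\eqref{equ:der}. Hence
\begin{equation}\label{equ:trans}
\jj_{\om_\tau}(\mu)=\jj_\om(\mu)+\int\tau\,\mu-\en_\om(\tau).
\end{equation}
This does not require $\om\ge0$ or $\om_\tau\ge0$.

From now on $\om$ is a polarization. If $\f\in\cD_\om$ and $\sup\f=0$, the definitions give
\begin{equation}\label{equ:norm}
\jj_\om(\f)\le|\en_\om(\f)|\le\jj_\om(\f)+T_\om,\qquad|\en_\om(\f)|\approx V_\om^{-1}\int|\f|\,(\om+\om_\f)^n.
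\end{equation}
Say that $\om'$ is \emph{close} to $\om$ if $\frac13\om\le\om'\le3\om$. Then $\om'$ is a polarization, $V_{\om'}\approx V_\om$ and $\mu_{\om'}\lesssim\mu_\om$. For $\f\in\cD_{\om'}$ with $\sup\f=0$, we have $0\le\om_{\f/3}\le\om+\om'_\f$. Therefore $\f/3\in\cD_\om$, which gives the first inequality below, while the second follows from~\eqref{equ:norm}:
\begin{equation}\label{equ:close}
T_{\om'}\lesssim T_\om,\qquad\jj_\om(\f/3)\lesssim|\en_{\om'}(\f)|.
\end{equation}

\begin{lem}\label{lem:dom}
Assume $T_\om<\infty$, and let $\om'$ be close to $\om$. If $\mu\in\cM^1_\om$ and $\nu\in\cM$ satisfy $\nu\lesssim\mu$, then
\begin{equation}\label{equ:dom}
\en_{\om'}(\f)-\int\f\,\nu\le-\tfrac12|\en_{\om'}(\f)|+O(\tJ_\om(\mu))
\end{equation}
for all $\f\in\cD_{\om'}$ with $\sup\f=0$. In particular, $\tJ_{\om'}(\nu)\lesssim\tJ_\om(\mu)$.
\end{lem}
\begin{proof}
By~\eqref{equ:close}, and~\eqref{equ:young} with $\tau=0$,
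$$
\int|\f|\,\nu\lesssim\int|\f/3|\,\mu\le T_\om+\Big|\int(\f/3)(\mu-\mu_\om)\Big|\lesssim T_\om+s|\en_{\om'}(\f)|+s^{-1}\jj_\om(\mu).
$$
Since $\en_{\om'}(\f)\le0$, it suffices to take $s$ small in terms of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~B (i)]
Subdivide the segment between the representatives given by Lemma~\ref{lem:pos}~(iii). This shows that any two polarizations are linked by finitely many moves of two kinds: from $\om$ to $\om_\tau$ with $\tau\in\cD_\om$, and from $\om$ to a close $\om'$. We check that each move preserves the condition $T_\om<\infty$ and the topological space $\cM^1_\om$.

For the first move, the space is unchanged by~\eqref{equ:trans}. For $\f\in\cD_\om$, the symmetry axiom gives
$$
\Big|\int\f\,(\mu_{\om_\tau}-\mu_\om)\Big|=\Big|V_\om^{-1}\sum_{j=0}^{n-1}\int\tau\,(\om_\f-\om)\wedge\om_\tau^j\wedge\om^{n-1-j}\Big|\le2n\sup|\tau|,
$$
so that $T_{\om_\tau}\le T_\om+(2n+2)\sup|\tau|$.

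For the second move, $T_{\om'}<\infty$ by~\eqref{equ:close}, and $\cM^1_{\om'}=\cM^1_\om$ as sets by Lemma~\ref{lem:dom}. Let $\mu_i\to\mu$ strongly in $\cM^1_\om$; we may assume that $\jj_\om(\mu_i)$ is bounded. The suprema defining $\jj_{\om'}(\mu_i)$ and $\jj_{\om'}(\mu)$ are nonnegative. By~\eqref{equ:dom}, they can thus be restricted to those $\f$ with $\sup\f=0$ and $|\en_{\om'}(\f)|$ below a fixed bound. On this set $\int\f\,(\mu_i-\mu)\to0$ uniformly, by~\eqref{equ:close} and~\eqref{equ:holdmes}. Hence $\jj_{\om'}(\mu_i)\to\jj_{\om'}(\mu)$. Exchanging $\om$ and $\om'$ completes the proof.
\end{proof}

\subsection{A Taylor expansion for the energy}
Set $\nabla_\theta\en_\om(\f):=\frac{d}{dt}\big|_{t=0}\en_{\om+t\theta}(\f)$. This is linear in $\theta$, and unchanged when a constant is added to $\f$.

\begin{thm}\label{thm:taylor}
Let $\mu=\MA_\om(\f)$ with $\f\in\cD_\om$. If $\pm\theta\le\om$ and $|t|\le\frac12$, then
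$$
\left|\jj_{\om+t\theta}(\mu)-\jj_\om(\mu)-t\nabla_\theta\en_\om(\f)\right|\lesssim|t|^{1+\b}\,\tJ_\om(\mu).
$$
\end{thm}

The lower bound for $\jj_{\om+t\theta}(\mu)$ comes from testing against $(1-|t|)\f$, as in~\cite[\S4.3]{BJ}. The new point is that this function attains the supremum up to an error of order $|t|^{1+\b}$.

\begin{proof}
We may assume $t>0$ and $\sup\f=0$. Pick any $R>\tJ_\om(\mu)$, and set
$$
\om':=\om+t\theta,\qquad\f':=(1-t)\f,\qquad\mu':=\MA_{\om'}(\f'),\qquad\la:=\MA_\om(\f/2).
$$
Here $\om'$ is close to $\om$, and $\f'\in\cD_{\om'}$ because $\om'_{\f'}=(1-t)\om_\f+t(\om+\theta)$. We split
$$
\jj_{\om'}(\mu)=g(t)+r,\qquad g(t):=\en_{\om'}(\f')-\int\f'\,\mu,\qquad r:=\jj_{\om'}(\mu,\f')\ge0.
$$

\emph{The main term.} We have $\jj_\om(\f/2)\le\jj_\om(\f)\lesssim R$ and $\la=2^{-n}V_\om^{-1}(\om+\om_\f)^n$. Hence $\tJ_\om(\la)\lesssim R$, and $\int|\f|\,\la\lesssim R$ by~\eqref{equ:norm}. The form $\theta$ is the difference of the forms $\frac12(\om\pm\theta)$, which lie between $0$ and $\om$. So any product of $n$ factors taken from $\om,\om_\f,\theta$ is a signed measure of absolute value $\lesssim V_\om\la$. In particular, $V_{\om'}/V_\om$ is a polynomial in $t$ with coefficients $O(1)$, equal to $1$ at $t=0$. It is at least $2^{-n}$ on $[0,\frac12]$. Expanding $V_{\om'}\mu'$ and $V_{\om'}\en_{\om'}(\f')$ as polynomials in $t$, we thus obtain
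\begin{equation}\label{equ:expand}
|\mu'-\mu|\le Ct\la\quad\text{with }C=C(n),\qquad|g''|\lesssim R\quad\text{on }[0,\tfrac12].
\end{equation}
By~\eqref{equ:JMA}, $g(0)=\jj_\om(\mu)$. By~\eqref{equ:der}, the variation of $\f'$ does not contribute to $g'(0)$, so $g'(0)=\nabla_\theta\en_\om(\f)$. Since $\b\le1$, it remains to show that $r\lesssim t^{1+\b}R$.

\emph{The remainder.} By~\eqref{equ:expand}, we can write
$$
\mu'-\mu=Ct(\nu-\la)
$$
with $\nu\in\cM$ and $\nu\le2\la$. The measures $\mu,\mu',\nu,\la$ are all $\lesssim\la$, so their $\om'$-energies are $\lesssim R$ by Lemma~\ref{lem:dom}. It follows that $\jj_{\om'}(\f')$, $\d_{\om'}(\nu,\la)$ and $r=\d_{\om'}(\mu,\mu')$ are $\lesssim R$ as well.

Assuming $r>0$, pick $\p\in\cD_{\om'}$ with $\jj_{\om'}(\mu,\p)\le r/2$. By~\eqref{equ:trimu}, $\jj_{\om'}(\f',\p)\lesssim r$ and $\jj_{\om'}(\p)\lesssim R$. Now~\eqref{equ:three} and~\eqref{equ:holdmes}, both for $\om'$, give
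$$
r/2\le\int(\p-\f')(\mu'-\mu)=Ct\int(\p-\f')(\nu-\la)\lesssim t\,r^\a R^{1-\a}.
$$
Hence $r\lesssim t^{1/(1-\a)}R=t^{1+\b}R$.
\end{proof}

\subsection{The twisted energy}

\begin{proof}[Proof of Theorem~B (ii)]
Suppose first that $\pm\theta\le\om$. For $0<|t|\le\frac12$, the quotients $Q_t:=t^{-1}(\jj_{\om+t\theta}-\jj_\om)$ are continuous on $\cM^1$, by (i). By Theorem~\ref{thm:taylor}, the inequality
$$
|Q_t-Q_s|\lesssim(|t|^\b+|s|^\b)\,\tJ_\om
$$
holds on $\MA_\om(\cD_\om)$, and hence on $\cM^1$ by density. Thus $Q_t$ converges locally uniformly as $t\to0$, so $\jj_\om^\theta$ exists and is continuous. By scaling, the same holds for all $\om$-bounded $\theta$, and letting $s\to0$ gives
\begin{equation}\label{equ:taylor}
|\jj_{\om+\theta}-\jj_\om-\jj_\om^\theta|\lesssim\|\theta\|_\om^{1+\b}\,\tJ_\om\quad\text{on }\cM^1,\quad\text{if }\|\theta\|_\om\le\tfrac12.
\end{equation}
Linearity in $\theta$ follows by density from $\jj_\om^\theta(\MA_\om(\f))=\nabla_\theta\en_\om(\f)$.

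In general, Lemma~\ref{lem:pos}~(i) provides $\tau\in\cD_\om$ such that a given finite dimensional subspace of $\cZ$ consists of $\om_\tau$-bounded forms. For $\theta$ in this subspace, \eqref{equ:trans} applied to $\om+t\theta$ shows that $\jj_\om^\theta$ exists and equals $\jj_{\om_\tau}^\theta+\nabla_\theta\en_\om(\tau)$. This is continuous on $\cM^1$ and linear in $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~B (iii)]
Lemma~\ref{lem:dom} and~\eqref{equ:taylor} with $\|\theta\|_\om=\frac12$ give, by homogeneity,
\begin{equation}\label{equ:bound}
|\jj_\om^\theta|\lesssim\|\theta\|_\om\tJ_\om.
\end{equation}
As $\om'$ is close to $\om$, we have $\tJ_{\om'}\approx\tJ_\om$ and $\|\cdot\|_{\om'}\approx\|\cdot\|_\om$. Together with~\eqref{equ:bound} for $\om$ and $\om'$, this settles the case $\e\ge\frac1{10}$, and allows us to assume $\theta'=\theta$.

Let $\e\le\frac1{10}$ and $\eta:=\om'-\om$, so that $\|\eta\|_\om\le2\e$. The first estimate follows from~\eqref{equ:taylor} and~\eqref{equ:bound} applied to $\eta$. For the second, rescale $\theta$ so that $\|\theta\|_\om=\e$. Using~\eqref{equ:taylor} once at $\om'$ and twice at $\om$, we get, modulo errors $O(\e^{1+\b}\tJ_\om)$,
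$$
\jj_{\om'}^\theta\equiv\jj_{\om+\eta+\theta}-\jj_{\om+\eta}\equiv\jj_\om^{\eta+\theta}-\jj_\om^\eta=\jj_\om^\theta.
$$
Since $\e^{1+\b}=\e^\b\|\theta\|_\om$, this is the desired estimate.
\end{proof}

\section{Coercivity thresholds}\label{sec:coer}
We deduce Theorem~C from Theorem~B along the lines of~\cite[\S5]{BJ}, and then turn to the geometric examples.

\subsection{Continuity of the threshold}

\begin{proof}[Proof of the first part of Theorem~C]
For $\tau\in\cD_\om$, $f\in\cD$ and small $t$, \eqref{equ:trans} gives
$$
\jj_{\om_\tau+t(\theta+\ddc f)}(\mu)=\jj_{\om+t\theta}(\mu)+\int(\tau+tf)\,\mu-\en_{\om+t\theta}(\tau+tf).
$$
Evaluating and differentiating at $t=0$, we see that a change of representatives modifies $\jj_\om$ and $\jj_\om^\theta$ by bounded functions of $\mu$. It therefore leaves $\sigma_0:=\sigma_\om^\theta(F)$ unchanged.

Take a finite dimensional subspace of $\HBC(X)$ containing $[\om]$ and $[\theta]$, and lift it isomorphically to $W\subset\cZ$. By Lemma~\ref{lem:pos}~(i), we may assume that $\theta$ and all forms in $W$ are $\om$-bounded. Nearby classes are represented by $\om'\in\om+W$ and $\theta'\in\theta+W$ near $\om$ and $\theta$. Fix a real number $\sigma\ne\sigma_0$, and $0<\e<|\sigma-\sigma_0|$. By Theorem~B~(iii), for $(\om',\theta')$ near enough to $(\om,\theta)$ we have
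$$
F+\jj_\om^\theta-(\sigma+\e)\jj_\om-\e T_\om\le F+\jj_{\om'}^{\theta'}-\sigma\jj_{\om'}\le F+\jj_\om^\theta-(\sigma-\e)\jj_\om+\e T_\om.
$$
If $\sigma<\sigma_0$, the left-hand side is bounded below, so $\sigma_{\om'}^{\theta'}(F)\ge\sigma$. If $\sigma>\sigma_0$, the right-hand side is not bounded below, so $\sigma_{\om'}^{\theta'}(F)\le\sigma$. This proves continuity.
\end{proof}

\subsection{The free energy}\label{sec:geom}
Let $X$ be as in the second part of Theorem~C. A reference metric on $K_X$, with curvature $\theta$, determines an entropy functional $\Ent\colon\cM\to\R\cup\{+\infty\}$ that does not involve $\om$. The \emph{free energy} of~\cite[\S5.2]{BJ} is $\Ent+\jj_\om^\theta$ up to an additive constant. Its coercivity threshold is thus, by definition,
$$
\sigma(X,\om)=\sigma_\om^\theta(\Ent).
$$
To complete the proof of Theorem~C, it remains to check the hypotheses of Theorem~B.

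\subsubsection{The K\"ahler case}
Here $\cD=\mathrm{C}^\infty(X)$, and $\cZ$ consists of the closed real $(1,1)$-forms. Translating $f$ and $\f$ by the same function shows that~\eqref{equ:O} is a property of $[\om]$. By Lemma~\ref{lem:pos}~(i), we may thus take $\om$ K\"ahler. Green's formula gives $T_\om<\infty$, since $\mathrm{tr}_\om\ddc\f\ge-n$ for $\f\in\cD_\om$.

For~\eqref{equ:O} we use Berman's approximation of envelopes~\cite{Ber}. Given $f\in\cD$ and $b>0$, the Aubin--Yau theorem~\cite{Aub,Yau} provides $\f\in\cD_\om$ with
$$
\om_\f^n=e^{b(\f-f)}\om^n.
$$
At a maximum point of $\f-f$ we have $0\le\om_\f\le\om_f$. Hence $\f-C/b\le f$, where $e^C:=\sup(\om_f^n/\om^n)$. Since $xe^{-bx}\le1/b$ on $\R$, we get $\int(f-\f+C/b)\MA_\om(\f)\le(C+1)/b$. Now let $b\to\infty$.

\subsubsection{The non-Archimedean case}
Here $\cD$ is spanned by piecewise linear functions, and $\cZ$ consists of numerical classes on models (test configurations, if the valuation is trivial). We quote the following facts, in the form in which they are used in~\cite[\S1.5, \S2.4]{BJ}.
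\begin{itemize}
\item[(a)] The maximum of two functions in $\cD_\om$ is a uniform limit of functions in $\cD_\om$. This reflects the stability of piecewise linear functions under maxima.
\item[(b)] (\cite[Theorem~A]{BE} and~\cite[Lemma~3.2]{BGM}; see also~\cite[\S8]{BJ22}.) If $\f\in\cD_\om$ and $g$ is a difference of two functions in $\cD_{a\om}$ with $a>0$, then
$$
\sup\{\en_\om(\p)\mid\p\in\cD_\om,\ \p\le\f+g\}\ge\en_\om(\f)+\int g\,\MA_\om(\f)-O(a\sup|g|).
$$
\item[(c)] (\cite[Proposition~4.22]{GM} and~\cite[Theorem~2.21]{BJ18}.) If $\om$ comes from an ample line bundle on a model, then $\mu_\om$ has finite support $\Gamma$. Each $\f\in\cD_\om$ attains its supremum on $\Gamma$, and its oscillation on $\Gamma$ is bounded independently of $\f$.
\end{itemize}
By (c), $T_\om<\infty$ for some polarization. For completeness, we recall from~\cite[\S2.4]{BJ} how (a) and (b) give~\eqref{equ:O}. Let $f\in\cD$. By Lemma~\ref{lem:pos}~(ii), it is a difference of two functions in some $\cD_{a\om}$. Let $S$ be the supremum of $\en_\om$ on $\{\p\in\cD_\om\mid\p\le f\}$, and let $t\in(0,1]$. Since $\en_\om$ is nondecreasing on $\cD_\om$ by~\eqref{equ:der}, (a) provides $\f\in\cD_\om$ with $\inf f-1\le\f\le f$ and $\en_\om(\f)\ge S-t^2$. The function $g:=t(f-\f)$ is a difference of two functions in $\cD_{t(a+1)\om}$, and $\f+g\le f$. So (b) gives
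$$
t\int(f-\f)\MA_\om(\f)\le Ct^2,
$$
with $C$ independent of $t$. Dividing by $t$ and letting $t\to0$ proves~\eqref{equ:O}, and completes the proof of Theorem~C.

\end{document}
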